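\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,enumerate,geometry,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\Hess}{\operatorname{Hess}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{A short proof of exponential moment bounds for tamed
approximations of stochastic partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Strong convergence rates for approximations of stochastic partial differential
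equations with non-globally monotone nonlinearities often rest on exponential
moment bounds for the approximation itself. Jentzen and Pu\v{s}nik obtained such
bounds, for general Lyapunov functions, for tamed exponential Euler schemes that
are discrete in space, time, and noise. We give a short and elementary proof of
their theorem. The tangent line inequality for the exponential function compares
one step of the scheme with a single Gaussian random variable, and one Taylor
expansion of the Lyapunov function controls the difference. The argument uses no
It\^o formula, no stopping times, no martingale inequalities, and no derivatives
of the taming function. It also enlarges the admissible range of the truncation
parameters.
\end{abstract}

\tableofcontents

\section{Introduction}

Many stochastic partial differential equations (SPDEs) from fluid dynamics and
pattern formation have nonlinearities that are not globally monotone. The
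stochastic Burgers, Kuramoto--Sivashinsky, and Navier--Stokes equations are
standard examples. For such equations, the Gronwall argument behind a strong
error estimate produces the exponential of a random quantity, and so one needs
exponential moments of the numerical approximation that are bounded uniformly in
the discretisation (see Hutzenthaler \& Jentzen~\cite{HJ20} and Hutzenthaler et
al.~\cite{HJLP19}). For stopped increment-tamed Euler schemes in finite
dimensions, such bounds are due to Hutzenthaler, Jentzen, \& Wang~\cite{HJW18}.
Jentzen \& Pu\v{s}nik~\cite[Theorem~3.3]{JP16} extended them to fully discrete
approximations of SPDEs. The purpose of this article is to prove the latter
theorem in a simple way (see Theorem~\ref{thm:main} in Section~\ref{sec:full}).

The stochastic Burgers equation, which is also the introductory example
in~\cite{JP16}, shows what the result says. Let $H=L^2((0,1);\R)$, let $A$ be the
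Dirichlet Laplacian on $H$, let $P_N$ be the projection onto its first $N$
eigenfunctions, let $F(v)=-vv'$, let $Q$ be a non-negative symmetric operator on
$H$ with trace $q<\infty$, let $W$ be a cylindrical Wiener process on $H$, and let
$\xi\in W^{1,2}_0((0,1),\R)$. For $T,\delta>0$, $N,M\in\N$, and $h=T/M$, define
$Y=Y^{N,M}$ by $Y_0=P_N\xi$ and, for $\tau\in\{0,h,\dots,T-h\}$ and
$t\in(\tau,\tau+h]$, by
\begin{equation}\label{eq:intro.scheme}
\begin{split}
Y_t&=e^{(t-\tau)A}\Big(Y_\tau+\one_{\{1+\|Y_\tau'\|^2\le h^{-\delta}\}}
\Big[(t-\tau)P_NF(Y_\tau)+\tfrac{Z_t}{1+\|Z_t\|^2}\Big]\Big),\\
Z_t&=P_NQ^{1/2}P_N(W_t-W_\tau).
\end{split}
\end{equation}
Corollary~\ref{cor:burgers} below shows, for $\delta<1/10$ and every
$\varepsilon>0$, that
\begin{equation}\label{eq:intro.bound}
\sup_{N,M\in\N}\ \sup_{t\in[0,T]}
\E\Big[\exp\big(\varepsilon e^{-2\varepsilon qt}\|Y^{N,M}_t\|^2\big)\Big]<\infty .
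\end{equation}
In~\cite{JP16} this is obtained for $\delta<1/18$. More generally, the condition
$\varsigma<(1-14\delta)/(2+2\iota)$ that \cite[Theorem~3.3]{JP16} imposes on the
growth exponents is relaxed here to $\varsigma<(1-6\delta)/(2+2\iota)$. The other
hypotheses are unchanged.

The main work in~\cite{HJW18,JP16} is an estimate for one step of the scheme (see
\cite[Lemmas~2.12--2.21 and Proposition~2.22]{JP16}). There the tamed step is
written as an It\^o process by differentiating the taming function twice.
It\^o's formula is then applied to an exponential functional, the resulting
identity is localised, and each coefficient is compared with its initial value.
Later exponential moment bounds for related schemes likewise treat the scheme as
an It\^o process; see Hutzenthaler \& Kisker~\cite{HK22}, Hutzenthaler \&
Link~\cite{HL22}, Dai \& Wang~\cite{DW24}, and Johnston~\cite{J26}.

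We replace this part of the argument as follows. Let $X$ be the increment of the
exponent over one step, and let $G$ be the part of $X$ that is linear in the
Brownian increment. Convexity of the exponential function gives
\begin{equation}\label{eq:tangent}
e^X\le e^G+(X-G)+(e^X-1)(X-G).
\end{equation}
The variable $G$ is centred Gaussian, say with variance $\sigma^2$, so that
$\E[e^G]=e^{\sigma^2/2}$. The Lyapunov condition says that, to leading order,
$\E[X-G]\le-\sigma^2/2$. The last term in~\eqref{eq:tangent} is a product of two
small factors and is of higher order. These three facts give the one-step
estimate. It matters that $e^G$ is integrated exactly: a second order expansion of
$e^X$ would leave a remainder that is cubic in the gradient of the Lyapunov
function, and the resulting bound would not cover the parameter range
of~\cite{JP16}.

Several ingredients are not ours. The reduction to one step (Lemma~\ref{lem:iterate})
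is the argument of \cite[Corollary~2.3]{HJW18} and \cite[Corollary~2.10]{JP16}.
Lemma~\ref{lem:gauss} is a classical Gaussian estimate, and Lemma~\ref{lem:local}
is a variant of the growth estimates in \cite[Lemmas~2.16--2.19]{JP16}. Taylor
expansion of a Lyapunov function along one step is a standard way to obtain
polynomial moments of tamed schemes (see, e.g., Szpruch \& Zhang~\cite{SZ13}). Our
contribution is the proof of Lemma~\ref{lem:onestep} by means
of~\eqref{eq:tangent}, which we have not seen elsewhere. All four lemmas are proved
in full, and no result of the cited articles is used.

\subsection{Notation}

All Hilbert spaces are real and separable. We write $\|\cdot\|$ for their norms and
for the norms of linear and bilinear maps, and $\|\cdot\|_{\HS}$ for the
Hilbert--Schmidt norm. For a set $S$, $\mathcal P_0(S)$ is the set of its finite
subsets. The taming function on a Hilbert space $H$ is
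$\psi(z)=z/(1+\|z\|^2)$. It satisfies
\begin{equation}\label{eq:psi}
\|\psi(z)\|\le\min\{1,\|z\|\},\qquad \|\psi(z)-z\|\le\|z\|^3 .
\end{equation}
For $c\ge1$, the class $\mathcal C^3_c(H,[0,\infty))$ consists, as in~\cite{JP16},
of the functions $V\in\mathcal C^2(H,[0,\infty))$ such that, for all $x,y\in H$ and
$i\in\{0,1,2\}$,
\begin{equation}\label{eq:class}
\|V^{(i)}(x)-V^{(i)}(y)\|\le c\,\|x-y\|
\Big(1+\sup_{r\in[0,1]}V(rx+(1-r)y)\Big)^{1-1/c}.
\end{equation}
For $x,f\in H$ and a Hilbert--Schmidt operator $b$ with values in $H$ we put
\[
(\mathcal G_{f,b}V)(x)=V'(x)f+\tfrac12\tr\big(bb^*(\Hess V)(x)\big).
\]
For $T>0$, $\varpi_T$ is the set of finite subsets of $[0,T]$ that contain $0$ and
$T$, and $|\theta|$ is the largest step size of $\theta\in\varpi_T$. We write
$\lfloor t\rfloor_\theta=\max(\theta\cap[0,t])$ and, for $t>0$,
$\llcorner t\lrcorner_\theta=\max(\theta\cap[0,t))$.

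\section{Exponential moments for schemes that are discrete in time}
\label{sec:time}

Throughout this section $H$ is a Hilbert space, $U$ is a finite dimensional Hilbert
space (possibly $\{0\}$), $T>0$, and $W\colon[0,T]\times\Omega\to U$ is a standard
Brownian motion with continuous sample paths on a probability space
$(\Omega,\F,\P)$.

\subsection{Reduction to a single step}

The first lemma turns a bound for one step into a bound on all of $[0,T]$.

\begin{lemma}\label{lem:iterate}
Let $\theta\in\varpi_T$ and $\rho,a\ge0$, let $E\subseteq H$ be a Borel set, and let
$V\in\mathcal C(H,[0,\infty))$, $\bar V\in\mathcal C(H,\R)$, and $S_t\colon H\to H$,
$t\in(0,T]$, satisfy $V\circ S_t\le V$ and $\bar V\circ S_t\le\bar V$. Let
$\Phi\colon H\times[0,T]\times U\to H$ be Borel measurable and continuous in its
last two arguments. For a continuous path $w$ in $U$ put
\[
X(x,t,w)=e^{-\rho t}V(\Phi(x,t,w_t))-V(x)
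+\int_0^te^{-\rho s}\bar V(\Phi(x,s,w_s))\,ds ,
\]
and assume that $\E[e^{X(x,t,W)}]\le e^{at}$ for all $x\in E$ and $t\in(0,|\theta|]$.
Let $(\F_t)_{t\in[0,T]}$ be a filtration such that $W_{\tau+\cdot}-W_\tau$ is
independent of $\F_\tau$ for every $\tau\in\theta$. Let $Y$ be an adapted $H$-valued
process with continuous sample paths such that almost surely, for all $t\in(0,T]$
and with $\tau=\llcorner t\lrcorner_\theta$,
\begin{equation}\label{eq:recursion}
Y_t=\begin{cases}
S_{t-\tau}\,\Phi(Y_\tau,t-\tau,W_t-W_\tau)&\text{if }Y_\tau\in E,\\
S_{t-\tau}\,Y_\tau&\text{if }Y_\tau\notin E.
\end{cases}
\end{equation}
Then, for all $t\in[0,T]$,
\begin{equation}\label{eq:iterate}
\E\bigg[\exp\bigg(e^{-\rho t}V(Y_t)
+\int_0^t\one_E(Y_{\lfloor s\rfloor_\theta})\,e^{-\rho s}\bar V(Y_s)\,ds\bigg)\bigg]
\le e^{at}\,\E\big[e^{V(Y_0)}\big].
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:iterate}]
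Let $M_t$ be the exponential on the left of~\eqref{eq:iterate}. Fix $t\in(0,T]$ and
put $\tau=\llcorner t\lrcorner_\theta$ and $\alpha=e^{-\rho\tau}\in(0,1]$. The
assumptions on $S$ and the fact that $V\ge0$ give, almost surely,
\[
M_t\le M_\tau\exp\big(\alpha\,\one_E(Y_\tau)\,
X(Y_\tau,t-\tau,W_{\tau+\cdot}-W_\tau)\big).
\]
The pair $(M_\tau,Y_\tau)$ is $\F_\tau$-measurable and hence independent of the
Brownian motion $W_{\tau+\cdot}-W_\tau$. For $x\in E$, Jensen's inequality gives
\[
\E\big[e^{\alpha X(x,t-\tau,W)}\big]
\le\big(\E\big[e^{X(x,t-\tau,W)}\big]\big)^\alpha\le e^{a(t-\tau)} .
\]
Tonelli's theorem therefore yields $\E[M_t]\le e^{a(t-\tau)}\E[M_\tau]$. Induction
over the points of $\theta$ proves~\eqref{eq:iterate}.
\end{proof}

\subsection{The estimate for a single step}

We need two elementary facts, one on Gaussian vectors and one on the class
$\mathcal C^3_c$.

\begin{lemma}\label{lem:gauss}
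Let $b\colon U\to H$ be linear, $s\in[0,T]$, and $r>0$, with $s\|b\|_{\HS}^2\le r^2$.
Then $\E[\exp(\|bW_s\|^2/(4r^2))]\le\sqrt2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Diagonalising $b^*b$ shows that $\|bW_s\|^2/r^2$ has the law of $\sum_ip_ig_i^2$,
where the $g_i$ are standard normal, $p_i\ge0$, and $\sum_ip_i\le1$. By convexity,
$\exp(\sum_ip_ig_i^2/4)\le\sum_ip_ie^{g_i^2/4}+1-\sum_ip_i$. It remains to note that
$\E[e^{g_i^2/4}]=\sqrt2$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $c\ge1$, $R>0$, $V\in\mathcal C^3_c(H,[0,\infty))$, and $x,v\in H$ with
$\|v\|\le R$, and put $\Lambda=ce^{cR}(1+V(x))$. Then $V(x+v)$, $\|V'(x)\|$, and
$\|V''(x)\|$ are at most $\Lambda$, and
\begin{gather*}
|V(x+v)-V(x)|\le\Lambda\|v\|,\\
\big|V(x+v)-V(x)-V'(x)v-\tfrac12V''(x)(v,v)\big|\le\Lambda\|v\|^3 .
\end{gather*}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Difference quotients in~\eqref{eq:class} show that $\|V'\|$ and $\|V''\|$ are at most
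$c(1+V)$ everywhere. Gronwall's inequality along rays from $x$ then gives
$c(1+V)\le\Lambda$ on the closed ball of radius $R$ about $x$. By~\eqref{eq:class},
$V$ and $V''$ are $\Lambda$-Lipschitz on this ball. The last claim follows because
the Taylor remainder equals $\int_0^1(1-r)(V''(x+rv)-V''(x))(v,v)\,dr$.
\end{proof}

The next lemma is the core of the article.

\begin{lemma}\label{lem:onestep}
Let $c,\iota\ge1$ and $\rho,\delta,\varsigma\ge0$ satisfy
$\kappa:=\frac12-3\delta-(1+\iota)\varsigma>0$. There is a constant $C\ge0$,
depending only on $(T,c,\iota,\rho,\delta,\varsigma)$, with the following property.
Let $V\in\mathcal C^3_c(H,[0,\infty))$ and $\bar V\colon H\to\R$ satisfy, for all
$y,z\in H$,
\begin{equation}\label{eq:Vbar}
\begin{gathered}
|\bar V(y)|\le c\big(1+V(y)^\iota\big),\\
|\bar V(y)-\bar V(z)|\le c\big(1+V(y)^\iota+V(z)^\iota\big)\|y-z\| .
\end{gathered}
\end{equation}
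Let $0<t\le h\le T$, and let $x,f\in H$ and the linear map $b\colon U\to H$ satisfy
\begin{gather}
V(x)\le ch^{-\varsigma},\qquad\max\{\|f\|,\|b\|_{\HS}\}\le ch^{-\delta},
\label{eq:size}\\
(\mathcal G_{f,b}V)(x)+\tfrac12\|b^*(\nabla V)(x)\|^2+\bar V(x)\le\rho V(x).
\label{eq:lyap}
\end{gather}
Put $\Delta_s=sf+\psi(bW_s)$ and
\[
X=e^{-\rho t}V(x+\Delta_t)-V(x)+\int_0^te^{-\rho s}\bar V(x+\Delta_s)\,ds .
\]
Then $\E[e^X]\le1+Cth^\kappa$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:onestep}]
The symbol $\lesssim$ denotes an inequality, valid for every $\omega\in\Omega$, up to
a factor that depends only on $(T,c,\iota,\rho,\delta,\varsigma)$. For a number $r>0$,
$O(r)$ denotes a real or $H$-valued random variable whose $L^p$-norm is at most $C_pr$
for every $p\in[1,\infty)$, where $C_p$ depends only on $p$ and these six parameters.
H\"older's inequality gives $O(r)\,O(r')=O(rr')$. All bounds below are uniform in
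$s\in[0,t]$, so by Minkowski's inequality they may be integrated in $s$.

\emph{Step 1: scales.}
Put $K=h^{-\varsigma}$, $L=K^\iota$, $\beta=\sqrt t\,h^{-\delta}$, and $Z_s=bW_s$. From
$t\le h\le T$ and~\eqref{eq:size} we get
\begin{equation}\label{eq:scales}
1\lesssim K\lesssim L,\qquad t+t\|f\|\lesssim\beta^2,\qquad
KL\beta\le h^{\kappa+2\delta}\lesssim1,\qquad KL\beta^3\le th^\kappa .
\end{equation}
In particular $\beta$, $K\beta$, $L\beta$, and $K^2\beta$ are all $\lesssim1$.
Lemma~\ref{lem:gauss} with $r=c\beta$ gives
\begin{equation}\label{eq:Z}
\E\big[\exp\big(\|Z_s\|^2/(4c^2\beta^2)\big)\big]\le\sqrt2,
\qquad\text{and hence}\qquad Z_s=O(\beta).
\end{equation}
By~\eqref{eq:psi} we have $\|\Delta_s\|\lesssim1$,
$\|\Delta_s\|\lesssim\beta+\|Z_s\|$, and
\begin{equation}\label{eq:Delta}
\Delta_s=Z_s+sf+O(\beta^3)=Z_s+O(\beta^2)=O(\beta).
\end{equation}
Since $\|\Delta_s\|\lesssim1$, Lemma~\ref{lem:local} applies to $v=\Delta_s$ with
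$\Lambda\lesssim K$. In particular $V(x+\Delta_s)\lesssim K$, and so~\eqref{eq:Vbar}
gives
\begin{equation}\label{eq:Vbar.local}
|\bar V(x+\Delta_s)|\lesssim L,\qquad
|\bar V(x+\Delta_s)-\bar V(x)|\lesssim L\|\Delta_s\| .
\end{equation}

\emph{Step 2: $e^X$ is close to $1$.}
Lemma~\ref{lem:local}, \eqref{eq:Vbar.local}, and $L\beta^2\lesssim\beta\lesssim K\beta$
show that
\[
|X|\lesssim K\|\Delta_t\|+\rho tK+tL\lesssim K\beta\big(1+\|Z_t\|/\beta\big).
\]
As $K\beta\lesssim1$, \eqref{eq:Z} gives $X=O(K\beta)$ and $e^{|X|}=O(1)$. The
inequality $|e^X-1|\le|X|e^{|X|}$ then yields
\begin{equation}\label{eq:rough}
e^X-1=O(K\beta).
\end{equation}

\emph{Step 3: $X$ is close to a Gaussian variable.}
Lemma~\ref{lem:local}, \eqref{eq:Delta}, \eqref{eq:Vbar.local}, and $t\lesssim\beta^2$
give
\begin{align*}
V(x+\Delta_t)-V(x)&=V'(x)(Z_t+tf)+\tfrac12V''(x)(Z_t,Z_t)+O(K\beta^3),\\
(e^{-\rho t}-1)V(x+\Delta_t)&=\big({-\rho t}+O(\beta^4)\big)\big(V(x)+O(K\beta)\big)
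=-\rho tV(x)+O(K\beta^3),\\
\int_0^te^{-\rho s}\bar V(x+\Delta_s)\,ds
&=\int_0^t\big(\bar V(x)+O(L\beta)\big)\,ds=t\bar V(x)+O(L\beta^3).
\end{align*}
The left-hand sides add up to $X$. Thus $X=G+\Gamma+O(L\beta^3)$, where
\[
G=V'(x)Z_t,\qquad
\Gamma=tV'(x)f+\tfrac12V''(x)(Z_t,Z_t)+t\bar V(x)-\rho tV(x)=O(L\beta^2).
\]
The variable $G$ is centred Gaussian with variance
$\sigma^2=t\|b^*(\nabla V)(x)\|^2\lesssim K^2\beta^2$. Moreover
$\E[\Gamma]=t\big((\mathcal G_{f,b}V)(x)+\bar V(x)-\rho V(x)\big)$, which is at most
$-\sigma^2/2$ by~\eqref{eq:lyap}. Hence
\begin{equation}\label{eq:fine}
X-G=O(L\beta^2),\qquad \E[X-G]\le-\sigma^2/2+O(L\beta^3).
\end{equation}

\emph{Step 4: comparison.}
The tangent line inequality $e^G\ge e^X+e^X(G-X)$ is~\eqref{eq:tangent}. Taking
expectations in it and using~\eqref{eq:rough} and~\eqref{eq:fine}, we obtain
\[
\E[e^X]\le e^{\sigma^2/2}-\sigma^2/2+O(KL\beta^3).
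\]
Since $\sigma\lesssim1$ and $K^2\beta\lesssim1$, we have
$e^{\sigma^2/2}-\sigma^2/2-1\lesssim\sigma^4\lesssim K^4\beta^4\lesssim KL\beta^3$.
The last inequality in~\eqref{eq:scales} finishes the proof.
\end{proof}

\section{Exponential moments for schemes that are discrete in space, time, and noise}
\label{sec:full}

The constant in Lemma~\ref{lem:onestep} does not depend on the spaces $H$ and $U$.
The two lemmas~\ref{lem:iterate} and~\ref{lem:onestep} therefore give bounds that
are uniform over all Galerkin projections.

\subsection{Setting}\label{sec:setting}

Let $H$ and $U$ be Hilbert spaces with non-empty orthonormal bases $\HH$ and $\UU$.
For $I\subseteq\HH$ and $J\subseteq\UU$, let $P_I$ and $\hat P_J$ be the orthogonal
projections onto the closed linear spans of $I$ and $J$. Let $A$ be the self-adjoint
operator on $H$ with $Ae=\lambda_ee$ for $e\in\HH$, where $\sup_{e\in\HH}\lambda_e<0$.
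Let $\gamma\ge0$, and let $H_\gamma$ be the domain of $(-A)^\gamma$ with the norm
$\|(-A)^\gamma\cdot\|$. Let $T>0$, let $(\Omega,\F,\P,(\F_t)_{t\in[0,T]})$ be a
filtered probability space, let $W$ be an $\operatorname{Id}_U$-cylindrical
$(\F_t)_{t\in[0,T]}$-Wiener process, and let $\xi\colon\Omega\to H_\gamma$ be
$\F_0$-measurable. Let $F\colon H_\gamma\to H$ and $B\colon H_\gamma\to\HS(U,H)$ be
Borel measurable, and let $D^I_h$, for $I\subseteq\HH$ and $h\in(0,T]$, be Borel
subsets of $H_\gamma$.

For $\theta\in\varpi_T$, $I\in\mathcal P_0(\HH)$, and $J\in\mathcal P_0(\UU)$, let
$Y=Y^{\theta,I,J}\colon[0,T]\times\Omega\to P_I(H_\gamma)$ be an adapted process with
continuous sample paths such that $Y_0=P_I\xi$ and such that for every $t\in(0,T]$,
with $\tau=\llcorner t\lrcorner_\theta$, almost surely
\begin{equation}\label{eq:scheme}
\begin{split}
Y_t&=e^{(t-\tau)A}\Big(Y_\tau+\one_{D^I_{|\theta|}}(Y_\tau)\,P_IF(Y_\tau)\,(t-\tau)\Big)\\
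&\quad+\frac{\int_\tau^te^{(t-\tau)A}\,\one_{D^I_{|\theta|}}(Y_\tau)\,
P_IB(Y_\tau)\hat P_J\,dW_s}
{1+\big\|\int_\tau^tP_IB(Y_\tau)\hat P_J\,dW_s\big\|^2}.
\end{split}
\end{equation}

\subsection{Exponential moments for the tamed scheme}

For $\delta<1/14$ and $\varsigma<(1-14\delta)/(2+2\iota)$, item~(ii) of the following
theorem is \cite[Theorem~3.3]{JP16}.

\begin{theorem}\label{thm:main}
In the setting of Subsection~\ref{sec:setting}, let $\rho\ge0$, $c,\iota\ge1$,
$\delta\in[0,\frac16)$, and $\varsigma\in\big(0,\frac{1-6\delta}{2+2\iota}\big)$, and
put $\kappa=\frac12-3\delta-(1+\iota)\varsigma$. Let
$V\in\mathcal C^3_c(H,[0,\infty))$ and $\bar V\in\mathcal C(H,\R)$
satisfy~\eqref{eq:Vbar} for all $y,z\in H$, satisfy $V\circ e^{hA}\le V$ and
$\bar V\circ e^{hA}\le\bar V$ for all $h\in(0,T]$, and satisfy
$\sup_{I\in\mathcal P_0(\HH)}\E[e^{V(P_I\xi)}]<\infty$. Assume, for all
$I\in\mathcal P_0(\HH)$, $J\in\mathcal P_0(\UU)$, $h\in(0,T]$, and $x\in D^I_h$, that
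\begin{gather}
V(x)\le ch^{-\varsigma},\qquad
\max\big\{\|P_IF(x)\|,\|P_IB(x)\hat P_J\|_{\HS}\big\}\le ch^{-\delta},
\label{eq:main.size}\\
(\mathcal G_{P_IF(x),P_IB(x)\hat P_J}V)(x)
+\tfrac12\big\|(P_IB(x)\hat P_J)^*(\nabla V)(x)\big\|^2+\bar V(x)\le\rho V(x).
\label{eq:main.lyap}
\end{gather}
Put
\[
m^{\theta,I,J}_t=\E\bigg[\exp\bigg(\frac{V(Y^{\theta,I,J}_t)}{e^{\rho t}}
+\int_0^t\one_{D^I_{|\theta|}}\big(Y^{\theta,I,J}_{\lfloor s\rfloor_\theta}\big)\,
\frac{\bar V(Y^{\theta,I,J}_s)}{e^{\rho s}}\,ds\bigg)\bigg],
\]
and let $\theta$, $I$, $J$, and $t$ range over $\varpi_T$, $\mathcal P_0(\HH)$,
$\mathcal P_0(\UU)$, and $[0,T]$. Then
\begin{enumerate}[(i)]
\item there is a constant $C\ge0$, depending only on
$(T,c,\iota,\rho,\delta,\varsigma)$, such that for all $\theta,I,J,t$
\[
m^{\theta,I,J}_t\le\exp\big(Ct|\theta|^\kappa\big)\,\E\big[e^{V(P_I\xi)}\big],
\]
\item and consequently
\[
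\limsup_{|\theta|\searrow0}\ \sup_{I,J,t}\,m^{\theta,I,J}_t
\le\sup_I\E\big[e^{V(P_I\xi)}\big]
\le\sup_{\theta,I,J,t}m^{\theta,I,J}_t<\infty .
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\theta$, $I$, and $J$, and put $h=|\theta|$, $Y=Y^{\theta,I,J}$,
$U_J=\hat P_J(U)$, and $E=D^I_h\cap P_I(H)$. Since $I$ is finite, $P_I$ maps $H$
continuously into $H_\gamma$. Hence $E$ is a Borel subset of $H$, and the maps
\[
f(x)=P_IF(P_Ix),\qquad b(x)=P_IB(P_Ix)|_{U_J},\qquad
\Phi(x,s,y)=x+sf(x)+\psi(b(x)y),
\]
defined for $x\in H$, $s\in[0,T]$, and $y\in U_J$, are Borel measurable. Let $W^J$ be
a continuous version of $\int_0^\cdot\hat P_J\,dW_s$. It is a standard Brownian motion
in the finite dimensional space $U_J$, and its increments after any time $\tau$ are
independent of $\F_\tau$.

The integrands in~\eqref{eq:scheme} are $\F_\tau$-measurable and do not depend on $s$,
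and $Y$ takes values in $P_I(H)$. So for each $t$, equation~\eqref{eq:scheme} says
that~\eqref{eq:recursion} holds almost surely, with $S_t=e^{tA}$ and with $W^J$ in
place of $W$. Both sides are continuous in $t$ within each step, and
so~\eqref{eq:recursion} holds almost surely for all $t$ simultaneously.

For $x\in E$, conditions~\eqref{eq:main.size} and~\eqref{eq:main.lyap}
are~\eqref{eq:size} and~\eqref{eq:lyap} for $f(x)$ and $b(x)$. The assumption on
$\varsigma$ gives $\kappa>0$. Lemma~\ref{lem:onestep} therefore shows that the
one-step hypothesis of Lemma~\ref{lem:iterate} holds with $a=Ch^\kappa$, and
Lemma~\ref{lem:iterate} gives~(i).

The first and last inequalities in~(ii) follow from~(i), because $\kappa>0$ and
$t,|\theta|\le T$. The middle one holds because
$m^{\theta,I,J}_0=\E[e^{V(P_I\xi)}]$.
\end{proof}

\section{Example: the stochastic Burgers equation}\label{sec:example}

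Since Theorem~\ref{thm:main} contains \cite[Theorem~3.3]{JP16}, the applications
in~\cite[Section~4]{JP16} are covered by the proof above. Here we only verify the
example from the introduction, following the choice of a quadratic Lyapunov function
made in~\cite{JP16}. The scheme~\eqref{eq:intro.scheme} is the case of the following
corollary in which $\theta$ is a uniform grid and $I=J$ consists of the first $N$
eigenfunctions. The corollary therefore implies~\eqref{eq:intro.bound}.

\begin{corollary}\label{cor:burgers}
Let $\delta\in(0,\frac1{10})$ and $\varepsilon>0$. In the setting of
Subsection~\ref{sec:setting}, let $H=U=L^2((0,1);\R)$, let
$\HH=\UU=\{\sqrt2\sin(n\pi\,\cdot)\colon n\in\N\}$, let $A$ be the Dirichlet
Laplacian, let $\gamma=\frac12$, let $\xi\in H_{1/2}=W^{1,2}_0((0,1),\R)$ be
deterministic, let $F(v)=-vv'$, let $B(v)=Q^{1/2}$ for a non-negative symmetric
operator $Q$ with trace $q<\infty$, and let
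$D^I_h=\{v\in P_I(H_{1/2})\colon1+\|v'\|^2\le h^{-\delta}\}$. Then there is a constant
$C\ge0$ such that, for all $\theta$, $I$, $J$, and $t$,
\[
\E\Big[\exp\big(\varepsilon e^{-2\varepsilon qt}\|Y^{\theta,I,J}_t\|^2\big)\Big]
\le\exp\big(\varepsilon\|\xi\|^2+\varepsilon qt+Ct|\theta|^{1/2-5\delta}\big).
\]
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:burgers}]
Take $V(v)=\varepsilon\|v\|^2$, $\bar V=-\varepsilon q$, $\rho=2\varepsilon q$,
$\iota=1$, $\varsigma=\delta$, and $c=\max\{2,2\varepsilon,\sqrt q,\varepsilon q\}$,
so that $\kappa=\frac12-5\delta>0$. We have
$|V(u)-V(v)|\le2\sqrt\varepsilon\max\{V(u),V(v)\}^{1/2}\|u-v\|$, the derivative $V'$
is $2\varepsilon$-Lipschitz, and $V''$ is constant. Hence
$V\in\mathcal C^3_c(H,[0,\infty))$. Condition~\eqref{eq:Vbar} is clear, and $e^{hA}$
is a contraction.

Let $v\in D^I_h$ and $b=P_IQ^{1/2}\hat P_J$. Then $h^{-\delta}\ge1$ and
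$\|v\|\le\sup|v|\le\|v'\|$. Thus $V(v)\le\varepsilon h^{-\delta}$,
$\|F(v)\|\le h^{-\delta}$, and $\|b\|_{\HS}\le\sqrt q\,h^{-\delta}$, which
gives~\eqref{eq:main.size}. Moreover $\langle v,P_IF(v)\rangle=-\int_0^1v^2v'=0$ and
$\|b\|_{\HS}^2\le q$. The left-hand side of~\eqref{eq:main.lyap} therefore equals
\[
\varepsilon\|b\|_{\HS}^2+2\varepsilon^2\|b^*v\|^2-\varepsilon q
\le2\varepsilon^2q\|v\|^2=\rho V(v).
\]
The claim follows from Theorem~\ref{thm:main}(i), since the time integral in
$m^{\theta,I,J}_t$ is at least $-\varepsilon qt$.
\end{proof}

\end{document}
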